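\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[twoside=false]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question*}{Question}

\title{Modular forms, root systems, and holomorphic maps from the space of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic maps $\Conf_3\C\to\Conf_m\C$ for arbitrary $m$. We prove that, after an affine twist, every non-trivial such map is polynomial and commutes with the affine group. We then show that these maps do not all come from torsion points on elliptic curves. The irreducible ones with ordinary degeneration have exactly $33$ possible types, the largest with $m=120$, and we construct them from real roots of Kac--Moody algebras of type $E$. We also list all holomorphic maps $\Conf_3\C\to\Conf_m\C$ with $m\leq11$. The first maps that do not come from torsion points occur at $m=9$.
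\end{abstract}

\maketitle

\section{Introduction}

Let $\Conf_n\C$ be the complex manifold of $n$-element subsets of $\C$, or equivalently of monic square-free polynomials of degree $n$. The group $\Aff$ of maps $z\mapsto az+b$ with $a\neq0$ acts on it.

\begin{definition}[\textbf{Affine equivalence}]
Holomorphic maps $f,g\colon\Conf_n\C\to\Conf_m\C$ are \emph{affine equivalent}, and $g$ is an \emph{affine twist} of $f$, if $g(S)=A(S)\cdot f(S)$ for a holomorphic map $A\colon\Conf_n\C\to\Aff$. We call $f$ \emph{trivial} if its image lies in one orbit of $\Aff$.
\end{definition}

The trivial maps are understood: by work of Chen and Salter they are the affine twists of root maps \cite[\S3.3]{CS23}. For $n\geq5$, De Pool, Huxford, Minahan and Schillewaert \cite{DHMS26} proved that every non-trivial map is affine equivalent to the identity, extending results of Lin \cite{Lin04} and of Chen and Salter \cite{CS23}. For $n=4$, Farb's conjecture \cite[Conjecture 2.1]{Far23} predicts that all further examples factor through Ferrari's map $\Conf_4\C\to\Conf_3\C$. This directs attention to the case that the conjecture leaves out.

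\begin{question*}
What are the holomorphic maps $\Conf_3\C\to\Conf_m\C$?
\end{question*}

Here there are infinitely many classical examples.

\begin{definition}[\textbf{Torsion construction}]
For $k\geq2$, let $\Psi_k(S)$ be the set of $X$-coordinates of the points of exact order $k$ on the elliptic curve $y^2=\prod_{s\in S}(X-s)$. A \emph{torsion construction} is a map $S\mapsto\Psi_{k_1}(S)\cup\dots\cup\Psi_{k_r}(S)$, where the $k_i$ are distinct.
\end{definition}

Huxford and Schillewaert \cite{HS23} answered the question for $m\leq4$: up to affine equivalence, the non-trivial maps are the identity $\Psi_2$ and $\Psi_3$. Lin showed that there are none when $m\equiv2\pmod3$ \cite[Corollary 9.9]{Lin04}. Farb \cite[\S2]{Far23} also reports unpublished progress by Hyde, which we have not seen. The classifications in \cite{CS23,HS23,DHMS26} begin with the homomorphisms between the corresponding braid groups. That approach is difficult to continue here, since there are infinitely many inequivalent homomorphisms $B_3\to B_m$ for each $m\geq3$ \cite{HS23}.

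Our first theorem gives a normal form for every $m$. Write $S\in\Conf_3\C$ as the set of roots of
\[
(X-b)^3-3U(X-b)+2V.
\]
Then $(b,U,V)$ identifies $\Conf_3\C$ with the subset of $\C^3$ on which $D\coloneqq U^3-V^2$ is nonzero.

\begin{definition}[\textbf{Admissible form}]
Give $X,U,V$ the weights $1,2,3$. A \emph{form of degree $m$} is a polynomial $F\in\C[X,U,V]$ that is homogeneous of weight $m$ and monic of degree $m$ in $X$. It is \emph{unramified} if its discriminant with respect to $X$ is a nonzero constant times a power of $D$. It is \emph{admissible} if, in addition, $1$ is a root of $F(X,1,1)$ of multiplicity greater than $m/2$.
\end{definition}

An unramified form defines a polynomial map
\[
\Phi_F\colon\Conf_3\C\to\Conf_m\C,\qquad \Phi_F(b,U,V)\coloneqq\{b+x: F(x,U,V)=0\},
\]
which commutes with $\Aff$.

\begin{theorem}\label{thm:main}
Let $m\geq3$. Then $F\mapsto\Phi_F$ is a bijection from the admissible forms of degree $m$ to the affine equivalence classes of non-trivial holomorphic maps $\Conf_3\C\to\Conf_m\C$. Both sets are finite.
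\end{theorem}

We write $F_k$ for the admissible form with $\Phi_{F_k}=\Psi_k$. It is natural to expect that every admissible form is a product of the $F_k$. Indeed, McMullen proved the analogous statement for algebraic choices of points on plane cubics, see \cite[\S3.1]{Far23}. The expectation is false. The form
\begin{equation}\label{eq:nine}
\begin{split}
X^9&-36UX^7+168VX^6-378U^2X^5+504UVX^4+(540U^3-960V^2)X^3\\
&+216U^2VX^2-(1215U^4-1152UV^2)X+648U^3V-640V^3
\end{split}
\end{equation}
is irreducible and admissible, whereas no $F_k$ has degree $9$.

This example belongs to a finite family, which is singled out by its behaviour as two of the three given points collide. Substitute the Eisenstein series $E_4=1+240q+\cdots$ and $E_6=1-504q-\cdots$ for $U$ and $V$. The equation $F=0$ then defines a curve in the $(X,q)$-plane. By a \emph{branch} of $F$ we mean a local branch of this curve at a point of the line $q=0$. Its \emph{width} is its intersection number with that line. Two branches of widths $w$ and $w'$ through one point have intersection number at least $\min(w,w')$.

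\begin{definition}[\textbf{Ordinary form}]
An admissible form is \emph{ordinary} if its branches are smooth, and any two of them through one point have the least intersection number allowed by their widths. For each root $\xi$ of $F(X,1,1)$, take the partition conjugate to the one formed by the widths of the branches through $(\xi,0)$. The \emph{type} of $F$ is the partition of $m$ obtained by collecting the parts of all these partitions.
\end{definition}

\begin{theorem}\label{thm:ordinary}
The types of the irreducible ordinary forms are exactly the $33$ partitions in Table~\ref{tab:types}. Each is the type of exactly one irreducible ordinary form $F$ for which $F(X,1,1)$ has a simple root. At least $29$ of the resulting $33$ maps are not affine equivalent to a torsion construction.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{r|l||r|l}
$m$&types&$m$&types\\\hline
3&$(1^3)$&33&$(6^5,1^3)$\\
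4&$(1^4)$&36&$(7^4,4,2,1^2)$, $(7^3,6,5,3,1)$\\
6&$(2,1^4)$&39&$(7^5,3,1)$\\
9&$(2^3,1^3)$&42&$(8^4,6,1^4)$, $(8^3,7^2,2,1^2)$\\
10&$(2^4,1^2)$&48&$(9^4,6,5,1)$\\
12&$(3^2,2,1^4)$, $(3,2^4,1)$&54&$(10^4,9,2,1^3)$, $(10^3,9^2,5,1)$\\
15&$(3^4,1^3)$&60&$(11^4,10,4,1^2)$, $(11^4,9,6,1)$\\
18&$(4^3,2,1^4)$, $(4^2,3^2,2,1^2)$&66&$(12^5,2,1^4)$\\
21&$(4^4,3,1^2)$&72&$(13^5,4,2,1)$\\
22&$(4^5,1^2)$&84&$(15^4,14,9,1)$\\
24&$(5^3,4,2,1^3)$, $(5^3,3^2,2,1)$&120&$(21^5,14,1)$\\
30&$(6^4,2,1^4)$, $(6^3,5,4,1^3)$,&&\\
&$(6^3,5,3^2,1)$, $(6^2,5^3,2,1)$&&
\end{tabular}
\medskip
\caption{Types of irreducible ordinary forms. Exponents denote repetition.}
\label{tab:types}
\end{table}

In low degrees we need neither irreducibility nor ordinariness.

\begin{theorem}\label{thm:low}
Let $3\leq m\leq11$. Up to affine equivalence, the non-trivial holomorphic maps $\Conf_3\C\to\Conf_m\C$ are exactly the following.
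\begin{itemize}
\item The torsion constructions $\Psi_2$, $\Psi_3$, $\Psi_4$, $\Psi_2\cup\Psi_3$, $\Psi_2\cup\Psi_4$, $\Psi_3\cup\Psi_4$, for which $m=3,4,6,7,9,10$.
\item Three maps with $m=9$, whose branches have widths $(7,1,1)$, $(5,3,1)$ and $(4,3,2)$.
\item Two maps with $m=10$, whose branches have widths $(8,1,1)$ and $(5,4,1)$.
\end{itemize}
\end{theorem}

We do not obtain a list of all admissible forms in every degree. The maps with widths $(7,1,1)$ and $(8,1,1)$ are not ordinary, so Table~\ref{tab:types} does not account for all the exceptions. We do not know whether every irreducible admissible form of degree greater than $120$ is one of the $F_k$.

To prove Theorem~\ref{thm:main} we restrict a holomorphic map to the once-punctured torus $\{b=0,\ D=1\}$, and study the poles of the $m$ output points at the puncture. A Milnor--Wood inequality \cite{Woo71} bounds these poles from above. An inequality of Arakelov type \cite{Fal83} bounds them from below. We apply it to a single holomorphic $1$-form on a cyclic branched cover; the Hodge theory of such covers is studied in \cite{McM13}. For Theorem~\ref{thm:ordinary} we use spectral curves \cite{Hit87} of matrices supplied by Crawley-Boevey's solution of the additive Deligne--Simpson problem \cite{CB03}. Spectral curves have been related to that problem before, see for example \cite{Wen21}.

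\subsection{Structure of the paper}

In \S\ref{sec:forms} we interpret the roots of a form as modular forms of weight two. We prove the two inequalities in \S\ref{sec:ineq}, and apply them to once-punctured tori in \S\ref{sec:torus}. Theorem~\ref{thm:ordinary} is proved in \S\ref{sec:ordinary}, which depends only on \S\ref{sec:forms}. Theorems~\ref{thm:main} and~\ref{thm:low} are proved in \S\ref{sec:classification}.

\section{Forms and modular forms}\label{sec:forms}

Let $F$ be a form of degree $m$. Its monic factors are again forms. No monomial in $U$ and $V$ has weight one, so the roots of a form sum to zero. In particular, if $F$ is admissible then $F(X,1,1)$ has at least two distinct roots. To \emph{rescale} $F$ is to multiply its roots by a nonzero constant.

Let $x_1,\dots,x_m$ be the roots of $F(X,E_4,E_6)$, viewed as Puiseux series in $q=e^{2\pi i\tau}$, and let $v$ denote the order in $q$. A branch of width $w$ is an orbit of $w$ roots under the monodromy around $q=0$.

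\subsection{The discriminant}

\begin{lemma}\label{lem:valence}
If $F$ is square-free, then
\[
\sum_{i\neq j}v(x_i-x_j)\leq\frac{m(m-1)}6,
\]
with equality if and only if $F$ is unramified. If $F'$ is a form of degree $m'$ that is coprime to $F$, with roots $x_j'$, then $\sum_{i,j}v(x_i-x_j')\leq mm'/6$.
\end{lemma}

\begin{proof}
A weighted homogeneous polynomial in $U,V$ vanishes at $(1,1)$ only if it is divisible by $D$. Also $D$ has weight $6$, and $D(E_4,E_6)=1728q+\cdots$. So a nonzero polynomial of weight $n$ has order at most $n/6$ in $q$, with equality exactly for constant multiples of $D^{n/6}$. Apply this to the discriminant and the resultant.
\end{proof}

\begin{lemma}\label{lem:injective}
If $F$ is admissible of degree $m\geq3$, then $\Phi_F$ is non-trivial. Distinct admissible forms give maps that are not affine equivalent.
\end{lemma}

\begin{proof}
Some of the differences $x_i-x_j$ tend to zero with $q$ and others do not, so $\Phi_F$ is non-trivial. Suppose that $\Phi_{F'}$ is an affine twist of $\Phi_F$. Comparing barycenters, we see that the roots of $F'$ are those of $F$ multiplied by a holomorphic function $a$. Comparing discriminants shows that $a$ is constant. Comparing the roots of largest multiplicity at $(U,V)=(1,1)$ gives $a=1$.
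\end{proof}

\subsection{Monodromy}

Suppose that $F$ is unramified. Then the $x_i$ are holomorphic functions on the upper half plane $\HH$, with distinct values at every point. The weight two action of $\PSL_2\Z$ permutes them, and its orbits correspond to the irreducible factors of $F$.

If $F$ is irreducible, then $x_1$ lies in the space $M_2(\Gamma)$ of weight two modular forms for its stabilizer $\Gamma$, which has index $m$. The branches of $F$ correspond to the cusps of $\Gamma$, with the same widths.

\begin{lemma}\label{lem:genus}
Let $F$ be irreducible and unramified. The numbers $e_2,e_3$ of elliptic points of $\Gamma$ of orders $2$ and $3$ are at most one. If $\Gamma$ has genus $g$ and has $h$ cusps, then
\[
h=\frac m6+\eta,\qquad\text{where }\ \eta\coloneqq2-2g-\frac{e_2}2-\frac{2e_3}3.
\]
\end{lemma}

\begin{proof}
An element of order $2$ or $3$ that fixes $\tau_0\in\HH$ multiplies the value at $\tau_0$ of a weight two form by a non-trivial root of unity. So every root that it fixes vanishes at $\tau_0$, and there is at most one such root. The formula is the Riemann--Hurwitz formula.
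\end{proof}

Note that $e_2\equiv m\pmod2$ and $e_3\equiv m\pmod3$.

\begin{lemma}\label{lem:finite}
There are finitely many admissible forms of each degree $m\geq3$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for the permutation action of $\PSL_2\Z$ on the roots. By Lemma~\ref{lem:valence} the same holds for the numbers $v(x_i-x_j)\in\frac1{m!}\Z_{\geq0}$. Suppose that $F$ and $F'$ have the same data. Then $c_{ij}\coloneqq(x_i'-x_j')/(x_i-x_j)$ is a modular function with no zeros or poles, even at the cusps, so it is constant.

View the $x_i$ as points in a complex vector space of functions. If $x_i,x_j,x_k$ are not collinear, then $c_{ij}=c_{jk}=c_{ik}$. The $x_i$ are not all collinear, since their differences do not all have the same order. If $x_i,x_j,x_k$ lie on a line, a point $x_l$ off that line gives $c_{ij}=c_{il}=c_{ik}$. Hence all the $c_{ij}$ agree. So $F'$ is a rescaling of $F$, and admissibility gives $F'=F$.
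\end{proof}

\subsection{Torsion constructions}\label{sec:torsion}

The roots of $F_k(X,E_4,E_6)$ are the functions
\[
-3\pi^{-2}\wp\bigl((a\tau+c)/k;\tau\bigr),
\]
where $(a,c)$ runs over the elements of order $k$ in $(\Z/k)^2$, up to sign. As $q\to0$ such a root tends to $1$ if $a\neq0$, and to $1-3/\sin^2(\pi c/k)$ if $a=0$. At most a third of the roots have $a=0$. Thus products of distinct $F_k$ are admissible. Moreover, $F_k(X,1,1)$ has exactly two distinct roots only when $k\in\{2,3,4,6\}$.

\section{Two inequalities for families of polynomials}\label{sec:ineq}

Let $Z$ be a compact Riemann surface with finitely many points removed. A \emph{family} on $Z$ is a monic polynomial $G(X)=\prod_{i=1}^m(X-z_i)$ whose coefficients are regular functions on $Z$, and whose discriminant vanishes nowhere. Near a puncture $p$ the roots $z_i$ are Puiseux series in a local coordinate $t$. We write $\ord_p$, or just $\ord$, for the order in $t$.

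\subsection{An upper bound on poles}

We use the fractional Dehn twist coefficient $\omega\colon B_m\to\R$, see \cite{Mal04,IK17}. It is a homogeneous quasimorphism of defect at most one:
\[
\omega(\beta^n)=n\,\omega(\beta),\qquad|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\leq1.
\]
It is therefore invariant under conjugation and additive on commuting elements. It takes the value $1$ on the full twist, and it vanishes on any braid that can be written without one of the standard generators.

\begin{lemma}\label{lem:MW}
If $\chi(Z)<0$, then every family on $Z$ of degree at least two satisfies
\[
\sum_p\min_{i\neq j}\ord_p(z_i-z_j)\geq\chi(Z).
\]
\end{lemma}

\begin{proof}
Let $\nu_p$ be the term indexed by $p$, and let $\beta_p$ be the braid traced by the roots around $p$. Put $t=s^n$, with $n$ chosen so that the roots are single valued in $s$. The functions $(z_i-z_1)/s^{n\nu_p}$ are holomorphic at $s=0$, and their values there are not all equal. So they trace a braid that is conjugate to one omitting a generator. Its product with $n\nu_p$ full twists is conjugate to $\beta_p^n$. Hence $\omega(\beta_p)=\nu_p$.

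Cut $Z$ into $-\chi(Z)$ pairs of pants. On each, the values of $\omega$ on the three oriented boundary curves have a sum of absolute value at most one. When we add these sums the cutting curves cancel, so $|\sum_p\nu_p|\leq-\chi(Z)$.
\end{proof}

\subsection{A lower bound on poles}

For a Puiseux series $a$, a real number $\rho$, and a monic polynomial $P=\prod_j(X-b_j)$, put
\[
P[a,\rho]\coloneqq\sum_j\min\bigl(\ord(a-b_j),\rho\bigr).
\]
This depends only on the \emph{disk} $\{z:\ord(z-a)\geq\rho\}$. It is piecewise linear in $\rho$, and its slope is the number of roots of $P$ in the disk.

\begin{proposition}\label{prop:schwarz}
Let $G$ be a family of degree $m$ on a once-punctured torus $Y$. Let $\theta\in(0,1)$ be rational, and let $P\in\C[X]$ be monic with $\deg P+1<\theta m$. Then for some root $a$ of $PG$ and some $\rho\in\R$,
\[
\varphi(a,\rho)\coloneqq\rho+P[a,\rho]-\theta\,G[a,\rho]\leq\tfrac12.
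\]
\end{proposition}

\begin{proof}
For $y\in Y$ consider the area integral
\[
N(y)\coloneqq\int_\C|P(X)|^2\,|G_y(X)|^{-2\theta}\,dA(X),
\]
which converges by our hypotheses. Let $du$ be a nonzero holomorphic $1$-form on the torus, and write the hyperbolic metric of $Y$ as $\lambda|du|$.

\medskip
\textbf{Claim:} The function $\log(N\lambda)$ is subharmonic on $Y$.
\medskip

Uniformize $Y$ by the unit disk, with coordinate $y$, so that a given point corresponds to $y=0$. Up to a constant factor, $\lambda=|dy/du|/(1-|y|^2)$. Write $\theta=r/n$ in lowest terms. The compact Riemann surfaces $C_y$ defined by $W^n=G_y(X)^r$ form a holomorphic family over the disk. The $1$-form $\psi_y\coloneqq P\,dX/W$ is square integrable, hence holomorphic, and $\|\psi_y\|^2$ is a fixed multiple of $N(y)$.

Identify $H^1(C_y;\C)$ with $H^1(C_0;\C)$. By Riemann's bilinear relations, $H^{1,0}(C_y)$ is the graph of a linear map $T(y)\colon H^{1,0}(C_0)\to H^{0,1}(C_0)$ of norm less than one. It depends holomorphically on $y$, and $T(0)=0$. The Schwarz lemma gives $\|T(y)\|\leq|y|$. The class of $\psi_y$ is $f(y)+T(y)f(y)$ for a nowhere zero holomorphic function $f$ with values in $H^{1,0}(C_0)$, and
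\[
\|\psi_y\|^2=\|f(y)\|^2-\|T(y)f(y)\|^2\geq(1-|y|^2)\|f(y)\|^2.
\]
Up to an additive constant, the smooth function $\log(N\lambda)$ is therefore bounded below by the subharmonic function $\log\|f\|^2+\log|dy/du|$, with equality at $y=0$. So its Laplacian at $0$ is non-negative. This proves the claim.

\medskip
Next we estimate $N$ near the puncture. Fix a small $t$ and a root $a$ of $PG$. Consider the points $X\in\C$ for which $a(t)$ is a nearest root of $PG$, and write $|X-a(t)|=|t|^\rho$. For any root $b$, the distance $|X-b(t)|$ is within a factor of two of $\max(|t|^\rho,|a(t)-b(t)|)$. So it is comparable to $|t|^{\min(\rho,\,\ord(a-b))}$, uniformly in $X$ and $t$. Integrating in polar coordinates around each root gives
\[
N\leq K\log(1/|t|)\sum_a\int_\R|t|^{2\varphi(a,\rho)}\,d\rho
\]
for a constant $K$. The slope of $\varphi(a,\cdot)$ is at least $1-\theta>0$ for $\rho\gg0$, and is $1+\deg P-\theta m<0$ for $\rho\ll0$. Hence $\varphi$ has a minimum $\varphi_0$, and $N=O\bigl(|t|^{2\varphi_0}\log(1/|t|)\bigr)$.

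We also have $\lambda=O(1/|t|)$. If $\varphi_0>1/2$, then $\log(N\lambda)$ tends to $-\infty$ at the puncture. This contradicts the maximum principle.
\end{proof}

\section{Families over a once-punctured torus}\label{sec:torus}

In this section $Y$ is a once-punctured torus, and $t$ is a local coordinate at the puncture. Our goal is the following theorem.

\begin{theorem}\label{thm:torus}
Let $G$ be a non-constant family on $Y$ whose roots sum to zero. Then $\deg G\geq3$, every root is $O(1/t)$, and there is $c\neq0$ such that more than half of the roots have the form $c/t+o(1/t)$.
\end{theorem}

We use repeatedly that a non-constant regular function on $Y$ has a zero in $Y$, and has a pole of order at least two at the puncture. Let $p_i\coloneqq\max(0,-\ord z_i)$ be the order of the pole of $z_i$. Each non-constant root $z_i$ has a limit $\zeta\in\C\cup\{\infty\}$ at the puncture. Its \emph{leading term} is the first term of $z_i-\zeta$ if $\zeta\neq\infty$, and the first term of $z_i$ if $\zeta=\infty$.

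\subsection{The total order of the poles}

\begin{lemma}\label{lem:half}
If a family $G$ of degree $m\geq1$ on $Y$ has no constant root, then $\sum_ip_i\geq m/2$.
\end{lemma}

\begin{proof}
The number $d\coloneqq\sum_ip_i$ is the order of the pole of the regular function $G(\zeta)$ for generic $\zeta\in\C$. It is positive, since otherwise the coefficients of $G$ would be constant. So $d$ is an integer and $d\geq2$. Suppose that $m>2d$, and put $\theta\coloneqq1/d$.

For $\zeta\in\C\cup\{\infty\}$ let $m_\zeta$ be the number of roots with limit $\zeta$. For $\zeta\in\C$ the function $G(\zeta)$ is not identically zero, so $\ord G(\zeta)\leq0$. This says that
\begin{equation}\label{eq:contact}
\sum_{z_i\to\zeta}\ord(z_i-\zeta)\leq d.
\end{equation}
It follows that at most $d$ roots can share both a limit and a leading term. Indeed, suppose that $n$ roots share a leading term $ct^{\pm r/s}$, with $r,s$ positive and coprime. This term has $s$ conjugates under monodromy, and each is shared by $n$ roots with the same limit. Together these contribute $nr$ to the left side of \eqref{eq:contact}, or to $\sum p_i$. So $n\leq d$.

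Now put
\[
P\coloneqq\prod_{\zeta\in\C}(X-\zeta)^{k_\zeta},\qquad k_\zeta\coloneqq\lfloor\theta m_\zeta/2\rfloor.
\]
Since $\theta m>2$ and $\deg P\leq\theta(m-m_\infty)/2$, we have
\[
A\coloneqq\theta m-1-\deg P>\theta m_\infty/2>0.
\]
We contradict Proposition~\ref{prop:schwarz} by showing that $\varphi>1/2$ on every disk centered at a root of $PG$. Note that $\sigma/2+\max(0,1-\sigma)\geq1/2$ for all $\sigma\geq0$. There are three cases.

\emph{The disk contains a constant, and $\rho=-s\leq0$.} Here
\[
-G[a,\rho]=\sum_i\max(s,p_i)\geq(m-m_\infty)s+\max(m_\infty s,d).
\]
Hence $\varphi\geq As+\max(0,1-\theta m_\infty s)>1/2$.

\emph{The disk contains a constant $\zeta$, and $\rho>0$.} By \eqref{eq:contact}, $G[a,\rho]\leq-d+\min(m_\zeta\rho,d)$. Hence $\varphi\geq(k_\zeta+1)\rho+\max(0,1-\theta m_\zeta\rho)>1/2$.

\emph{The disk contains no constant.} Let $\rho_0<\rho$ be the largest value for which the disk with the same center $a$ contains a constant. For any larger value the disk contains no root of $P$, and the roots of $G$ that it contains share a limit and a leading term. So the slope of $\varphi(a,\cdot)$ on $(\rho_0,\infty)$ is at least $1-\theta d=0$. Hence $\varphi(a,\rho)\geq\varphi(a,\rho_0)>1/2$ by the first two cases.
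\end{proof}

\begin{lemma}\label{lem:noconstant}
A non-constant family on $Y$ has no constant root.
\end{lemma}

\begin{proof}
Suppose that it has one, and translate so that this root is $0$. Remove all constant roots to obtain a family $G$ of degree $m\geq1$ whose roots vanish nowhere. For every $n$, the polynomial $G(X^n)$ is a family of degree $nm$ without constant roots, and it has the same value of $\sum p_i$ as $G$. For large $n$ this contradicts Lemma~\ref{lem:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus}}

\begin{proof}
The discriminant of $G$ has no zero, so it is constant. Since $G$ is non-constant and its roots sum to zero, $m=\deg G\geq3$. Lemma~\ref{lem:MW} gives $\ord(z_i-z_j)\geq-1$, and hence $p_i\leq1$. Lemmas~\ref{lem:half} and~\ref{lem:noconstant} give $\sum p_i\geq m/2$. So at most $m/2$ roots are bounded.

Suppose that no leading term with a pole is shared by more than $m/2$ roots. Apply Proposition~\ref{prop:schwarz} with $P=1$ and $\theta=2/m$. For $\rho>-p_i$ the disk centered at $z_i$ contains at most $m/2$ roots, so $\varphi(z_i,\cdot)$ is non-decreasing there. Hence there is $s\geq0$ with
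\begin{equation}\label{eq:axis}
-s+\theta\sum_i\max(s,p_i)\leq\tfrac12.
\end{equation}
The left side is at least $s$, and it is at least $1-s$. So $s=1/2$, and equality in both bounds forces $p_i=1/2$ for every $i$.

Write $z_i=c_it^{-1/2}+\cdots$. The regular function $\sum z_i^2$ cannot have a simple pole, so $\sum c_i^2=0$. Monodromy shows that $c$ and $-c$ occur equally often among the $c_i$. It follows that each value occurs fewer than $m/2$ times. We may therefore repeat the argument leading to \eqref{eq:axis} with $\theta$ slightly larger than $2/m$. Now the left side is at least $(\theta m-1)/2>1/2$, which is a contradiction.

So more than half of the roots share a leading term $ct^{-p}$ with $0<p\leq1$. This term is unique, hence invariant under monodromy. Therefore $p=1$.
\end{proof}

\section{Ordinary forms and root systems}\label{sec:ordinary}

In this section we prove Theorem~\ref{thm:ordinary}. We first restrict the possible types, and then realize each of them.

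\subsection{The possible types}

\begin{lemma}\label{lem:types}
The type $(n_1\geq\dots\geq n_s)$ of an irreducible ordinary form $F$ appears in Table~\ref{tab:types}, and $F(X,1,1)$ has exactly two distinct roots. Every partition in the table satisfies
\begin{equation}\label{eq:squares}
\sum_jn_j^2=n_1+1+\frac{m(m-1)}6.
\end{equation}
\end{lemma}

\begin{proof}
A smooth branch of width $w$ contributes $w-1$ to $\sum_{i\neq j}v(x_i-x_j)$. Two branches through one point contribute $2\min(w,w')$. For any partition $(w_a)$, the sum $\sum_{a,a'}\min(w_a,w_{a'})$ is the sum of the squares of the parts of its conjugate. So Lemmas~\ref{lem:valence} and~\ref{lem:genus} give
\[
\sum_jn_j^2=h+\frac{m(m-1)}6=\frac{m^2}6+\eta.
\]
Let $\ell\coloneqq n_1$, the largest number of branches through one point. The branches do not all pass through one point, so $\ell\leq h-1$. We have
\[
0\leq\Sigma\coloneqq\sum_jn_j(\ell-n_j)=(m-1)\eta-m(h-\ell).
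\]
As $\eta\leq2$, this forces $h=\ell+1$ and $\eta>1$. So \eqref{eq:squares} holds, and $F(X,1,1)$ has two distinct roots. One of them carries a single branch, so $n_s=1$. Also $\eta\in\{4/3,3/2,2\}$, which gives the three cases
\[
(m,\Sigma)=(6\ell-2,\,2\ell-2),\quad(6\ell-3,\,3\ell-3),\quad(6\ell-6,\,6\ell-8).
\]
Each of these implies \eqref{eq:squares}. We show that their solutions with $n_s=1$ are exactly the entries of the table.

If $\ell=1$ we get $(1^4)$ and $(1^3)$. Let $\ell\geq2$. Discard the parts equal to $\ell$ and one part equal to $1$, and call the remaining parts $r_i$. They determine the partition, and they satisfy
\[
\sum r_i(\ell-r_i)=\Sigma-(\ell-1),\qquad\sum r_i\equiv m-1\pmod\ell.
\]
Each term $r_i(\ell-r_i)$ is at least $\ell-1$, with equality exactly when $r_i\equiv\pm1$.

\emph{The case $m=6\ell-2$.} There is one part $r\equiv\pm1$, and $r\equiv-3$. This gives the entries with $m=10,22$.

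\emph{The case $m=6\ell-3$.} There may be two parts, each congruent to $\pm1$, with sum congruent to $-4$. This gives $m=9,15,21,33$. Otherwise there is one part, and $(r-2)(\ell-r-2)=2$. This gives $\ell=7$, $r=3$ and $m=39$.

\emph{The case $m=6\ell-6$.} There are at most four parts. With $a_i\coloneqq\min(r_i,\ell-r_i)\leq\ell/2$, the equation becomes
\[
\ell\Bigl(\sum a_i-5\Bigr)=\sum a_i^2-7.
\]
If $\sum a_i<5$, the solutions $(\ell;a_1,a_2,\dots)$ are $(2;1,1,1)$ and $(3;1,1,1,1)$. If $\sum a_i=5$, they are $(\ell;2,1,1,1)$ with $\ell\geq4$. If $\sum a_i>5$, then $a_i\leq\ell/2$ gives $\sum a_i\leq9$, and the solutions are
\begin{gather*}
(29;6),\ (19;5,1),\ (11;3,3),\ (19;8),\ (7;3,2,1),\ (13;4,2),\ (11;4,1,1),\\
(5;2,2,2),\ (21;7),\ (15;6,1),\ (11;5,2),\ (10;5,1,1),\ (9;4,3),\ (6;3,3,1).
\end{gather*}
It remains to choose signs with $\sum\pm a_i\equiv-7\pmod\ell$. The solutions with $\sum a_i<5$ give three partitions. When $\sum a_i=5$, the number $\ell$ must divide $8$, $10$ or $12$, and we get ten. In the last list, the first four solutions give no partition, the fifth gives two, and the other nine give one each. These are the $24$ entries with $6\mid m$.
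\end{proof}

\subsection{A criterion for admissibility}

For the rest of this section, fix a partition $(n_1,\dots,n_s)$ of $m$ from Table~\ref{tab:types}. Put $\ell=n_1$, and let $w_1\geq\dots\geq w_\ell$ be the partition of $m-1$ conjugate to $(n_1,\dots,n_{s-1})$.

\begin{lemma}\label{lem:criterion}
Let $F$ be a form with $F(X,1,1)=(X-1)^{m-1}(X+m-1)$. Suppose that for each $r<\ell$, the coefficient of $q^r$ in $F(X,E_4,E_6)$ is divisible by $(X-1)^{w_{r+1}+\dots+w_\ell}$. Then $F$ is irreducible, admissible and ordinary, of type $(n_1,\dots,n_s)$.
\end{lemma}

\begin{proof}
The roots of each factor of $F$ sum to zero, so each factor has the root $1-m$ at $(U,V)=(1,1)$. This root is simple. Hence $F$ is irreducible, and in particular square-free.

Let $x_1,\dots,x_{m-1}$ be the roots tending to $1$, ordered so that the numbers $d_i\coloneqq v(x_i-1)$ are non-decreasing. Define $d_i^\circ$ in the same way for $\prod_a((X-1)^{w_a}-q)$, so that each $a$ contributes $w_a$ copies of $1/w_a$. By hypothesis, the Newton polygon of $F$ at $X=1$ lies on or above that of this product. That is, $d_1+\dots+d_r\geq d_1^\circ+\dots+d_r^\circ$ for all $r$. Therefore
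\begin{align*}
\sum_{i\neq j}v(x_i-x_j)&\geq2\sum_{r=1}^{m-2}(d_1+\dots+d_r)\geq2\sum_{r=1}^{m-2}(d_1^\circ+\dots+d_r^\circ)\\
&=\sum_{a,a'}\min(w_a,w_{a'})-\ell=\frac{m(m-1)}6,
\end{align*}
where the last step is \eqref{eq:squares}. By Lemma~\ref{lem:valence}, $F$ is unramified and equality holds throughout. So $F$ is admissible, $v(x_i-x_j)=\min(d_i,d_j)$ for distinct $i,j\leq m-1$, and $d_i=d_i^\circ$ for $i\leq m-2$.

The number of roots with $d_i=1/w_\ell$ is divisible by $w_\ell$. So either $d_{m-1}=d_{m-1}^\circ$, or else $w_\ell=1$ and $x_{m-1}$ is the only root with $d_i>1$. In the latter case it forms a branch of width one. The series $x_i-1$ have distinct first terms, so a root with $d_i=1/w$ lies on a smooth branch of width exactly $w$. The formula for $v(x_i-x_j)$ now gives the required intersection numbers.
\end{proof}

\begin{remark}
For the form \eqref{eq:nine} we have $F(X,1,1)=(X-1)^8(X+8)$ and
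\[
\frac{\partial F}{\partial V}(X,1,1)=24\,(7X^6+21X^4-80X^3+9X^2+96X-53),
\]
which is divisible by $(X-1)^3$. By Euler's identity the same holds for $\partial F/\partial U$. So Lemma~\ref{lem:criterion} applies with $(w_1,w_2)=(5,3)$. This verifies the example directly.
\end{remark}

\subsection{Three matrices with sum zero}

\begin{lemma}\label{lem:matrices}
There are $m\times m$ matrices with $A+B+C=0$ such that $A^3=0$, $B^2=0$, and $C$ has the simple eigenvalue $1-m$ together with Jordan blocks of sizes $w_1,\dots,w_\ell$ for the eigenvalue $1$.
\end{lemma}

\begin{proof}
Prescribe the conjugacy classes of $A$ and $B$ by requiring
\[
\rank B=\lfloor m/2\rfloor,\qquad\rank A=2\lfloor m/3\rfloor,\qquad\rank A^2=\lfloor m/3\rfloor.
\]
Consider the star-shaped Dynkin diagram $E_{s+3}$, whose arms have $1$, $2$ and $s-1$ vertices. Let $\alpha$ be the element of its root lattice with coefficient $m$ at the center, and with the following coefficients along the arms, read outwards:
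\[
(\rank B),\qquad(\rank A,\ \rank A^2),\qquad(m-n_1,\ m-n_1-n_2,\ \dots,\ 1).
\]
The eigenvalues of the three classes sum to zero. They are \emph{generic}: for $0<r<m$, no choice of $r$ eigenvalues from each class has sum zero. For generic eigenvalues, Crawley-Boevey proves that $A+B+C=0$ has an irreducible solution in the given classes if and only if $\alpha$ is a root \cite[Theorem 1 and \S6]{CB03}.

To check that $\alpha$ is a root we use the usual model of the root lattice. Let $\epsilon_0,\dots,\epsilon_{s+3}$ be orthogonal vectors, where $\epsilon_0$ has norm $-1$ and the others have norm $1$. The simple roots are $\epsilon_0-\epsilon_1-\epsilon_2-\epsilon_3$ and the differences $\epsilon_i-\epsilon_{i+1}$ for $i\geq1$. Then $\alpha=d\epsilon_0-\sum\mu_i\epsilon_i$, where
\[
d=\lfloor m/2\rfloor,\qquad\mu=\bigl(d-\lfloor m/3\rfloor,\ d-\lfloor m/3\rfloor,\ d-\lceil m/3\rceil,\ n_1,\dots,n_s\bigr).
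\]
In each of the three cases of Lemma~\ref{lem:types}, equation \eqref{eq:squares} gives $\sum\mu_i^2-d^2=2$. If $s\leq7$, the diagram is of finite, affine or hyperbolic type. Then every vector of norm $2$ in the root lattice is a real root \cite[Proposition 5.10]{Kac90}.

Twelve partitions have $s\geq8$. The Weyl group contains the permutations of the $\mu_i$. It also contains the reflection that adds $d-\mu_1-\mu_2-\mu_3$ to each of $d,\mu_1,\mu_2,\mu_3$. Apply this reflection repeatedly to the three largest $\mu_i$. The successive values of $d$ are as follows.
\[
\begin{array}{l|l}
(4^3,2,1^4)&9,6,3,2,1\\
(5^3,4,2,1^3)&12,9,6,4,2,1\\
(6^4,2,1^4)&15,12,8,5,3,2,1\\
(6^3,5,4,1^3)&15,12,9,6,4,2,1\\
(6^5,1^3)&16,14,11,8,5,3,2,1\\
(7^4,4,2,1^2)&18,15,11,8,5,3,2,1\\
(8^4,6,1^4)&21,18,14,10,6,3,2,1\\
(8^3,7^2,2,1^2)&21,18,15,11,8,5,3,2,1\\
(10^4,9,2,1^3)&27,24,20,15,10,6,4,2,1\\
(11^4,10,4,1^2)&30,27,23,18,13,9,6,4,2,1\\
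(12^5,2,1^4)&33,30,25,19,13,8,5,3,2,1\\
(13^5,4,2,1)&36,33,28,22,16,11,8,5,3,2,1
\end{array}
\]
When $d=1$ we have $\sum\mu_i=\sum\mu_i^2=3$, so the vector is a permutation of $\epsilon_0-\epsilon_1-\epsilon_2-\epsilon_3$. Hence $\alpha$ is a real root in every case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordinary}}

\begin{proof}
Lemma~\ref{lem:types} shows that no other types occur. Fix a partition from the table, and take $A,B,C$ from Lemma~\ref{lem:matrices}. Let $j$ be the modular invariant, and put
\[
\Theta(\tau)\coloneqq q\frac{dj}{dq}\left(\frac Aj+\frac B{j-1728}\right).
\]
Near a zero of $j$ we have $\Theta=(q\,d\log j/dq)(A+O(j))$. The first factor has a simple pole. Since $A^3=0$, the eigenvalues of the second are $O(|j|^{1/3})$. As $j$ has a triple zero, the eigenvalues of $\Theta$ stay bounded. The same argument applies to the double zeros of $j-1728$, because $B^2=0$. At the cusp, $\Theta=C+O(q)$.

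The coefficient of $X^{m-r}$ in $\det(X-\Theta)$ is therefore a holomorphic modular form of weight $2r$ for $\PSL_2\Z$. Hence $\det(X-\Theta)=F(X,E_4,E_6)$ for a form $F$, and $F(X,1,1)=\det(X-C)$.

Row and column operations over $\C[[X-1]]$ turn $X-C$ into the diagonal matrix with entries $(X-1)^{w_1},\dots,(X-1)^{w_\ell},1,\dots,1$. They turn $X-\Theta$ into this matrix plus $O(q)$. Each contribution to the coefficient of $q^r$ in the determinant contains all but at most $r$ of these diagonal entries. So Lemma~\ref{lem:criterion} applies, and $F$ has the required properties.

For uniqueness, let $F'$ be an irreducible ordinary form of the same type such that $F'(X,1,1)$ has a simple root. By Lemma~\ref{lem:types}, $F'(X,1,1)=F(X,1,1)$, and the branches of $F'$ through $(1,0)$ have widths $w_1,\dots,w_\ell$. By \eqref{eq:squares} and the inequality $\ell>m/6$,
\[
\sum_{i,j}v(x_i-x_j')\geq\sum_{a,a'}\min(w_a,w_{a'})+1=\sum_jn_j^2>\frac{m^2}6.
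\]
Lemma~\ref{lem:valence} shows that $F$ and $F'$ have a common factor, so they are equal.

Finally, suppose that $\Phi_F$ is affine equivalent to a torsion construction. Then $F=F_k$ for some $k$, by Lemma~\ref{lem:injective} and irreducibility. By \S\ref{sec:torsion}, $k\in\{2,3,4,6\}$. This accounts for at most four of the $33$ forms.
\end{proof}

\section{Classification of holomorphic maps}\label{sec:classification}

Let $Y\subset\Conf_3\C$ be the curve given by $b=0$ and $U^3-V^2=1$. It is a once-punctured torus that meets every orbit of $\Aff$, and $t\coloneqq U/V$ is a local coordinate at its puncture.

An unramified form $F$ restricts to a family on $Y$, with roots $z_i$. Since $(t^2U,t^3V)\to(1,1)$ at the puncture, the limits of the $tz_i$ are the roots of $F(X,1,1)$. More precisely, we may take $z_i=x_i\,(E_4^3-E_6^2)^{-1/6}$ and $t=(E_4^3-E_6^2)^{1/6}E_4/E_6$, so that
\begin{equation}\label{eq:convert}
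\ord(z_i-z_j)=6\,v(x_i-x_j)-1.
\end{equation}

\subsection{The normal form}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:injective} and~\ref{lem:finite}, only surjectivity remains. Let $f\colon\Conf_3\C\to\Conf_m\C$ be non-trivial. After a twist by translations, the points of $f(S)$ sum to zero. The group $H^1(\Conf_3\C;\Z)$ is generated by the class of $D$, so the discriminant of $f$ is $D^ne^\phi$ for an integer $n$ and a holomorphic function $\phi$. After a twist by $e^{-\phi/m(m-1)}$, the discriminant is $D^n$.

Fix $S$. The points $z_i$ of $f(e^sS+a)$ are entire functions of $(s,a)\in\C^2$. For distinct $i,j,k$, the ratio $(z_i-z_j)/(z_i-z_k)$ omits $0$ and $1$, so it is constant by Picard's theorem. Hence the $z_i$ change by a common factor. The discriminant determines this factor, and we get
\begin{equation}\label{eq:kappa}
f(e^sS+a)=e^{\kappa s}f(S),\qquad\kappa\coloneqq\frac{6n}{m(m-1)}.
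\end{equation}

Now restrict $f$ to $Y$. On a finite cover of a neighbourhood of the puncture, the same ratios are meromorphic by the big Picard theorem. The $z_i$ have sum zero and discriminant one, so they are meromorphic too. Thus $f|_Y$ is a family. It is non-constant by \eqref{eq:kappa}, since $f$ is non-trivial. Let $c$ be the constant given by Theorem~\ref{thm:torus}.

Multiplication by $\zeta\coloneqq e^{2\pi i/6}$ preserves $Y$ and replaces $t$ by $\zeta^{-1}t$. So more than half of the points of $f(\zeta S)$ are asymptotic to $\zeta c/t(S)$. By \eqref{eq:kappa}, more than half are asymptotic to $e^{2\pi i\kappa/6}c/t(S)$. Hence $\kappa\in1+6\Z$. Twisting by $D^{(1-\kappa)/6}$ does not change $f|_Y$, so we may assume that $\kappa=1$.

Let $a_r$ be the coefficient of $X^{m-r}$ in the monic polynomial with root set $f(S)$. It is a function of $(U,V)$ that is homogeneous of weight $r$. By Theorem~\ref{thm:torus} its restriction to $Y$ has a pole of order at most $r$. So this restriction is a linear combination of the monomials $U^iV^j$ with $j\leq1$ and $2i+3j\leq r$. The action of $\zeta$ shows that only those with $2i+3j\equiv r\pmod6$ occur. Therefore $a_r$ is a linear combination of the polynomials $U^iV^jD^{(r-2i-3j)/6}$.

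The $a_r$ are thus the coefficients of an unramified form. At $(U,V)=(1,1)$ this form has the root $c$ with multiplicity greater than $m/2$. Rescaling it by $1/c$ gives an admissible form $F$, and $\Phi_F=f/c+b$.
\end{proof}

\subsection{Constraints on admissible forms}

\begin{proposition}\label{prop:constraints}
Let $F$ be an unramified form of degree $m$ with $F(X,1,1)\neq X^m$.
\begin{enumerate}[label=(\roman*)]
\item Every non-constant monic factor of $F$ has degree at least three, and is a rescaling of an admissible form.
\item The largest multiplicity $M$ of a root of $F(X,1,1)$ is at least $2m/3$.
\item If $\{x_i:i\in I\}$ is the set of roots of a factor of $F$, then
\[
\sum_{i\in I}\max_{j\neq i}v(x_i-x_j)\leq|I|/3,
\]
where $x_j$ runs over all other roots of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The family $F|_Y$ is non-constant, so by Lemma~\ref{lem:noconstant} each of its factors is non-constant. Theorem~\ref{thm:torus} now gives (i).

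We have $2\leq M<m$. Apply Proposition~\ref{prop:schwarz} with $P=1$ and $\theta=1/M$. Each function $\varphi(z_i,\cdot)$ decreases for $\rho<-1$ and does not decrease for $\rho>-1$. Its minimum is $m/M-1$. So $m/M-1\leq1/2$, which is (ii).

For (iii), let $Z\to Y$ be the covering of degree $|I|$ whose points are the pairs consisting of $y\in Y$ and a root $z$ of the given factor at $y$. There is a family on $Z$ whose roots are $0$ and the numbers $1/(z_j-z)$ for $z_j\neq z$. Applying Lemma~\ref{lem:MW} to each component of $Z$ gives $\sum_{i\in I}\max_{j\neq i}\ord(z_i-z_j)\leq|I|$. Now use \eqref{eq:convert}.
\end{proof}

\subsection{Degrees up to eleven}

We need some facts about branches. Let $F$ be a square-free form with $h$ branches, and let $\delta$ be the sum of the delta invariants of its curve along $q=0$. This is the sum of the delta invariants of the branches and of their pairwise intersection numbers. The standard formula for the order of a discriminant reads
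\begin{equation}\label{eq:delta}
\sum_{i\neq j}v(x_i-x_j)=2\delta+m-h.
\end{equation}
Smooth branches of different widths $w,w'$ through one point have intersection number exactly $\min(w,w')$.

Call the sum of $\max_{j\neq i}v(x_i-x_j)$ over the roots $x_i$ in a branch the \emph{depth} of that branch. A branch of width $w\geq2$ is a power series in $q^{1/w}$, and it is singular exactly when the coefficient of $q^{1/w}$ vanishes. Its depth is at least $1$, and at least $2$ if it is singular. If it is singular and $w$ is even, then the substitution $q^{1/w}\mapsto-q^{1/w}$ shows that its depth is at least $3$.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Theorem~\ref{thm:main} we must list the admissible forms $F$ of degree $m\leq11$. Their discriminants have weight $m(m-1)$, which must be divisible by $6$. So $m\in\{3,4,6,7,9,10\}$.

\medskip
\emph{The possible groups.} Suppose first that $F$ is irreducible, with root $x$ and stabilizer $\Gamma$. Since $h\geq2$, Lemma~\ref{lem:genus} gives $g=0$. It also gives $h=2$ for $m=3,4,7$, and $h=3$ for $m=6,9,10$. Thus $\dim M_2(\Gamma)=h-1$, and $x$ is determined by its values at the cusps. By \eqref{eq:delta}, $\delta=1,1,3,4$ for $m=6,7,9,10$.

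The conjugacy class of $\Gamma$ corresponds to a connected graph on the sphere, namely the quotient by $\Gamma$ of the trivalent tree in $\HH$. It has $\lfloor m/3\rfloor$ trivalent vertices, $e_2$ free half-edges and $e_3$ univalent vertices. The widths are the degrees of its faces.

For $m=3$ and $m=4$ there is one such graph, so $F=F_2$ or $F=F_3$. For $m=6$ there are the theta graph and the dumbbell, with widths $(2,2,2)$ and $(4,1,1)$. The graphs for $m=9$ and $m=10$ arise by attaching a free half-edge or a pendant edge to one side of an edge of one of these two. Up to symmetry there are four ways to do so. The resulting widths are
\begin{align*}
m=9:&\quad(4,3,2),\ (7,1,1),\ (6,2,1),\ (5,3,1);\\
m=10:&\quad(5,3,2),\ (8,1,1),\ (7,2,1),\ (5,4,1).
\end{align*}

\medskip
\emph{The possible forms.} By Proposition~\ref{prop:constraints}, $M\geq2m/3$, and the depths have sum at most $m/3$. Recall also that the branches do not all pass through one point.

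\begin{itemize}[leftmargin=*]
\item Widths $(2,2,2)$. Two branches meet, so $\delta\geq2$. This is impossible.
\item Widths $(4,1,1)$. The branch of width $4$ is smooth by the bound on depths, so two branches meet. If these are the two of width one, then $x$ has the cusp values of a modular form for the larger group $\Gamma_0(2)$, which is impossible. The other two possibilities are exchanged by a symmetry of the dumbbell. So $F$ is unique, and $F=F_4$.
\item $m=7$. The two branches are disjoint, and one has width at least $5$. A singular branch with delta invariant one is an ordinary cusp, which has width at most $3$. So the other branch is singular, of width $2$. Its depth is at least $3>7/3$, which is impossible.
\item Widths $(4,3,2)$, $(6,2,1)$ or $(5,3,2)$. The bound on depths makes every branch smooth. The value of $\delta$ then excludes the last two cases. In the first it forces the branches of widths $4$ and $3$ to meet.
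\item Widths $(5,3,1)$. If the branches of widths $5$ and $1$ meet, then the latter has positive depth. So all branches are smooth and $\delta=1$, which is impossible. Since $M\geq6$, the branches of widths $5$ and $3$ meet.
\item Widths $(5,4,1)$. Since $M\geq7$, the branches of widths $5$ and $4$ meet.
\item Widths $(7,2,1)$. The branch of width $2$ is smooth. As $\delta=4$, the branch of width $7$ is singular. Its depth must be $2$, so its coefficient of $q^{2/7}$ is nonzero and its delta invariant is $3$. It would meet another branch with intersection number at least $2$, so it is the other two branches that meet. The depths then sum to $2+1+\frac12>\frac{10}3$, which is impossible.
\item Widths $(7,1,1)$ or $(8,1,1)$. If the long branch were smooth, the other two would have to meet with intersection number $\delta\geq3$. Their depths would sum to at least $6$. So the long branch is singular.
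\end{itemize}

Apart from $F_2,F_3,F_4$, five cases remain. In each, $x$ satisfies one linear condition in the two-dimensional space $M_2(\Gamma)$. For $(4,3,2)$, $(5,3,1)$ and $(5,4,1)$, its values at the two widest cusps agree. For $(w,1,1)$ with $w=7,8$, its coefficient of $q^{1/w}$ at the widest cusp vanishes.

\medskip
\emph{Existence and uniqueness in the five cases.} Let $x\neq0$ satisfy the linear condition. We check that its stabilizer is $\Gamma$. A larger stabilizer would have genus zero, at least two cusps, and index $1$, $2$, $3$ or $5$. By the Riemann--Hurwitz formula it would be conjugate to $\Gamma_0(2)$. Then $m=9$, and $\Gamma$ would have cusps of even widths adding up to $6$. This leaves only $(4,3,2)$. In that case a nonzero form for $\Gamma_0(2)$ takes different values at the cusps of widths $4$ and $3$, so it is not $x$.

The conjugates of $x$ are therefore the roots of an irreducible form $F$ of degree $m$. In the three cases where two branches meet, their intersection number is at least $3$ for $m=9$ and at least $4$ for $m=10$. So the sum \eqref{eq:delta} is at least $12$ or $15$ respectively. A singular branch of width $7$ contributes at least $42\cdot\frac27=12$ to this sum. One of width $8$ contributes at least $48\cdot\frac28+8\cdot\frac38=15$. In all five cases, Lemma~\ref{lem:valence} shows that $F$ is unramified.

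Since $g=0$, the form $x$ is not a cusp form. So a rescaling of $F$ is admissible by Proposition~\ref{prop:constraints}(i). The linear condition cannot hold on all of $M_2(\Gamma)$, as this would contradict Lemma~\ref{lem:finite}. Each case therefore gives exactly one admissible form.

\medskip
\emph{Reducible forms.} If $F$ is reducible, then by Proposition~\ref{prop:constraints}(i) its irreducible factors have degree at most $8$. So they are rescalings of $F_2$, $F_3$ or $F_4$. At $(U,V)=(1,1)$ each has one multiple root and one simple root.

Suppose that two factors, of degrees $m'\geq m''$, have different multiple roots. Their product has $M\leq m'$. By Proposition~\ref{prop:constraints}(ii), $(m',m'')=(6,3)$, and the simple root of the cubic factor equals the multiple root of the sextic factor. The depths of the two branches of the cubic factor then sum to more than $1$, contrary to Proposition~\ref{prop:constraints}(iii).

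So all factors have the same multiple root, which must be $1$. Hence $F$ is a product of distinct forms among $F_2$, $F_3$ and $F_4$. This completes the list.
\end{proof}

\end{document}
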